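\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}

\title{Multilevel solvers of nearly linear cost for $hp$-finite element
discretizations on simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a multilevel preconditioner for conforming finite elements of
degree $p$ on shape-regular simplicial meshes in any dimension $d\ge2$. The
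condition number is bounded independently of the mesh and of $p$. Apart from
one preconditioning step for linear elements, an application takes
$O(p^{d+1})$ operations per element, as sum factorization does, and
$O(p^d\log^{2d-2}p)$ operations if fast polynomial arithmetic is used. The
setup takes $O(p^d\log^{d-1}p)$ operations, once for the whole mesh. The
levels are length scales. Each carries a non-inherited bilinear form which is a
tensor product in collapsed coordinates, and whose Cholesky factor on the
polynomials of total degree $p$ has a bounded number of nonzero entries per
row. Convergence follows from a smoothing and an approximation property of
averaging operators that preserve the polynomial degree.
\end{abstract}

\section{Introduction}
High-order finite element methods reach a given accuracy with few unknowns,
and simplicial meshes are the easiest to generate on complicated domains. The
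price is paid in the linear algebra. An element of degree $p$ in $d$ dimensions
carries of order $p^d$ unknowns, and a dense factorization of its stiffness
matrix takes of order $p^{3d}$ operations. Sum factorization applies this
matrix in $O(p^{d+1})$ operations, on cubes \cite{Orszag} and on simplices
\cite{KS,AAD}. One would like a solver whose iteration count is independent of
the mesh and of $p$, and whose setup and iterations cost no more than that.

The iteration count is well understood. Substructuring gives bounds that are
polylogarithmic in $p$ \cite{BCMP}, and Schwarz methods give uniform bounds on
cubes \cite{Pavarino} and on triangles and tetrahedra \cite{SMPZ}. The latter
result underlies the $p$-robust multigrid methods of \cite{IMPS,HMP}, which
solve patch problems exactly. With an inexpensive smoother, robustness is lost:
for $hp$-discontinuous Galerkin methods, Antonietti, Sarti and Verani
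\cite{ASV} prove convergence of the W-cycle provided the number of Richardson
steps grows like a power of $p$.
On tensor-product elements the cost is under control as well, by means of
wavelets \cite{BSS}, low-order refined preconditioners \cite{Pazner}, fast
diagonalization \cite{BF} or alternating directions \cite{FT,KOP}. These
techniques use the product structure of the polynomial space, which the
polynomials of total degree $p$ lack. On simplices, optimal preconditioners are
known for the mass matrix \cite{AJ}, and low-order preconditioners have been
studied numerically on triangles \cite{CW}. Jacobi bases make the stiffness
matrix sparse \cite{BS,BP,OTV}, but nested dissection then takes of order
$p^{3(d-1)}$ operations, and for $d=3$ of order $p^4$ memory. The recent
$p$-robust solver of Brubeck, Farrell, Kirby and Parker \cite{BFKP} takes
$O(p^6)$ operations per tetrahedron. To our knowledge it has remained open
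whether a $p$-robust solver on tetrahedra can be set up and applied at the cost
of sum factorization, and whether nearly linear cost is attainable even on a
single triangle.

Here we answer both questions affirmatively, in every dimension
(Theorems~\ref{thm:conv} and~\ref{thm:main}). For $d=3$ the cost per element
becomes $O(p^4)$, or $O(p^3\log^4p)$ with fast polynomial arithmetic. As
in \cite{ASV}, each level has its own, non-inherited,
bilinear form, and convergence reduces to a smoothing and an approximation
property in which $p$ is tracked. The notion of level is different. All our levels act
on the same polynomial space, and each one reproduces the energy on a single
length scale. Such a form can be chosen as one tensor product in collapsed
coordinates, and we show that it can then be inverted exactly, in linear time,
on the polynomials of total degree $p$. The spectral bound $p^4$, which
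determines the number of smoothing steps in \cite{ASV}, now only determines the
number of scales, and enters through its logarithm.

Several ingredients come from earlier work. The warped product bases are those
of Dubiner \cite{Dubiner}, and the sparsity of stiffness matrices in such bases
is due to \cite{BS,BP}. Averaging over affine contractions is the usual way to
smooth a polynomial without raising its degree, cf.\ \cite{KMR}, and dividing
first by a bubble to retain boundary conditions is an idea of Mu\~noz-Sola
\cite{MS}. Geometrically spaced scales recall the shifts of alternating
direction methods \cite{FT}. Our reduction to reference simplices is a variant
of the splittings in \cite{SMPZ} and of the bubble transform of Falk and
Winther \cite{FW}. What is new is the solver on the reference simplex.

Section~\ref{sec:model} states the model problem and the splitting.
Section~\ref{sec:method} defines the multilevel method, and
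Section~\ref{sec:conv} proves that it converges uniformly. Its cost is
determined in Section~\ref{sec:cost}. Section~\ref{sec:ext} covers other
boundary conditions and curved elements, and Section~\ref{sec:concl} lists
what remains open. The splitting is proved in Appendix~\ref{app}.

\section{Model problem and finite element discretization}\label{sec:model}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz polytope, and let $K$
be a bounded, symmetric and uniformly positive definite matrix field. Let $\Th$
be a conforming shape-regular simplicial mesh with element diameters $h_T$.
It need not be quasi-uniform. We denote by $\mathbb P_p$ the polynomials of
total degree at most $p$, and by $V_p\subset H^1_0(\Omega)$ the continuous
functions that are elementwise in $\mathbb P_p$. For $p\ge2$ we seek
$u\in V_p$ such that
\begin{equation}\label{eq:fem}
\mathcal A(u,v):=\int_\Omega K\nabla u\cdot\nabla v\,dx=F(v)
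\qquad\forall v\in V_p,
\end{equation}
where $F$ is a given linear functional. Let $A$ be the matrix of
\eqref{eq:fem} in the Bernstein basis, and put $N=p^d\,\#\Th$.

The constants hidden in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $d$,
$\Omega$, the shape regularity and the bounds on $K$. For a symmetric bilinear
form $q$ we abbreviate $q(v)=q(v,v)$. Costs are numbers of arithmetic
operations and square roots, carried out exactly. We assume that a symmetric
preconditioner $B_0$ is available for linear elements, with
\begin{equation}\label{eq:B0}
\langle B_0^{-1}v,v\rangle\simeq\mathcal A(v)\qquad\forall v\in V_1,
\end{equation}
and we call its cost $W_0$. On uniformly refined meshes one can take
$W_0=O(\#\Th)$, cf.\ \cite{Xu}.

We next introduce the reference spaces. For $m\ge1$ let
\[
S_m=\{x\in\R^m:\ x_1,\dots,x_m>0,\ b(x)>0\},\qquad b(x)=1-x_1-\dots-x_m .
\]
Given integers $c\ge0$ and $e\in\{0,1\}$ with $ce=0$, we set
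\begin{equation}\label{eq:X}
d\mu_m=b^c\,dx,\qquad \beta_m=b^e\,x_1\cdots x_m,\qquad
X_m^n=\beta_m\,\mathbb P_{n-m-e},
\end{equation}
with $X_m^n=\{0\}$ if $n<m+e$. We write $\|\cdot\|$ for the norm of
$L^2(\mu_m)$, and
\[
a_m(U,V)=\int_{S_m}\nabla U\cdot\nabla V\,d\mu_m,\qquad
M_m(U,V)=\int_{S_m}UV\,d\mu_m .
\]
Only values of $m$ and $c$ bounded in terms of $d$ will occur.

\begin{lemma}\label{lem:hardy}
Let $\ell$ be one of the affine factors of $\beta_m$. Then
\begin{align}
\|U\|\le\|U/\ell\|&\lesssim\|\nabla U\|&&\forall U\in X_m^p,\label{eq:hardy}\\
\|\nabla U\|&\lesssim p^2\|U\|&&\forall U\in\mathbb P_p.\label{eq:inv}
\end{align}
\end{lemma}
\begin{proof}
For $\ell=x_i$, apply Hardy's inequality on segments in the direction $x_i$.
The weight does no harm because it decreases along them. If $\ell=b$, then
$c=0$ and the same argument applies. For $c=0$, \eqref{eq:inv} is the usual
inverse inequality on a simplex. The general case follows by regarding $U$ as a
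polynomial on $S_{m+c}$, since Lebesgue measure on $S_{m+c}$ projects to a
multiple of $\mu_m$.
\end{proof}

Let $\lambda_z$ be the hat function of the vertex $z$. Let $\Sigma$ be the set
of all subsimplices of $\Th$, elements included, that do not lie in
$\partial\Omega$. For a subsimplex $\sigma$, let $\Omega_\sigma$ be the union
of the elements containing it, and $h_\sigma$ the diameter of one of them. To
each $\sigma\in\Sigma$ we attach a reference space $X_\sigma=X_m^p$ and a map
$E_\sigma:X_\sigma\to V_p$.
\begin{itemize}
\item If $\sigma$ has vertices $z_1,\dots,z_m$ with $m\le d$, we take $c=d-m$,
$e=0$ and $E_\sigma U=U(\lambda_{z_1},\dots,\lambda_{z_m})$.
\item If $\sigma$ is an element, we take $m=d$, $c=0$ and $e=1$. We define
$E_\sigma U$ on $\sigma$ by the same formula, using $d$ of the vertices, and
extend it by zero.
\end{itemize}
There are thus $d+1$ types of reference space. The function $E_\sigma U$
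vanishes outside $\Omega_\sigma$ and on $\partial\Omega$. On an element
$T\supset\sigma$, the map $(\lambda_{z_1},\dots,\lambda_{z_m})$ sends
normalized Lebesgue measure to a fixed multiple of $\mu_m$. By shape
regularity,
\begin{equation}\label{eq:scale}
\mathcal A(E_\sigma U)\simeq h_\sigma^{d-2}\,a_m(U)\qquad\forall U\in X_\sigma .
\end{equation}

\begin{theorem}\label{thm:split}
Every $u\in V_p$ can be written as
$u=u_0+\sum_{\sigma\in\Sigma}E_\sigma U_\sigma$, with $u_0\in V_1$,
$U_\sigma\in X_\sigma$ and
\[
\mathcal A(u_0)+\sum_{\sigma\in\Sigma}\mathcal A(E_\sigma U_\sigma)
\lesssim\mathcal A(u).
\]
\end{theorem}
Splittings of this kind are known \cite{SMPZ,FW}. Since we need this exact
form, with boundary conditions and for all $d$, Appendix~\ref{app} contains a
proof.

\section{Multilevel method with non-inherited level solvers}\label{sec:method}
By Theorem~\ref{thm:split}, the task is to precondition $a_m$ on $X_m^p$. We
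keep $c$ and $e$ fixed and work recursively in $m$. For $m\ge2$, write
$x\in S_m$ as
\[
x=(ry,\,1-r),\qquad r\in(0,1),\quad y\in S_{m-1},
\]
and for $m=1$ write $x=1-r$. Setting $r_m=r$ and repeating the construction for
$y$ gives the collapsed coordinates $(r_1,\dots,r_m)\in(0,1)^m$. With
$\gamma_i=c+i-1$, we have $d\mu_m=r^{\gamma_m}dr\,d\mu_{m-1}(y)$. On $(0,1)$ we
use the forms
\[
\kk_i(f,g)=\int_0^1f'g'\,r^{\gamma_i}dr,\qquad
\mm_i(f,g)=\int_0^1fg\,r^{\gamma_i}dr,\qquad
\nn_i(f,g)=\int_0^1fg\,r^{\gamma_i-2}dr,
\]
the last one only for $i\ge2$ and for polynomials vanishing at $r=0$. The chain
rule gives $|\nabla U|^2\simeq|\partial_rU|^2+r^{-2}|\nabla_yU|^2$. Hence
$a_1=\kk_1$, $M_1=\mm_1$, and for $m\ge2$
\begin{equation}\label{eq:cone}
a_m\simeq\kk_m\otimes M_{m-1}+\nn_m\otimes a_{m-1},\qquad
M_m=\mm_m\otimes M_{m-1}.
\end{equation}
Iterating, we find
\begin{equation}\label{eq:ahat}
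a_m\simeq\widehat a_m:=\sum_{i=1}^m\nn_m\otimes\dots\otimes\nn_{i+1}\otimes
\kk_i\otimes\mm_{i-1}\otimes\dots\otimes\mm_1 .
\end{equation}

The space $X_m^p$ is not a tensor product. To describe it, let
\[
Y_{k,n}=\operatorname{span}\{(1-r)r^j:\ k\le j<n\}.
\]
Then $X_1^n=Y_{e,n}$, and for $m\ge2$
\begin{equation}\label{eq:graded}
X_m^n=\bigoplus_{k<n}(1-r)\,r^k\,X_{m-1}^k .
\end{equation}
To see this, divide $U\in X_m^n$ by $x_m=1-r$, and expand the quotient into
homogeneous polynomials in the variables $(x_1,\dots,x_{m-1},b)=r\,(y,b(y))$.
Each of them is divisible by $b^ex_1\cdots x_{m-1}$.

Suppose that functions $f^i_{k,n}$ are given such that
$f^i_{k,k+1},\dots,f^i_{k,n}$ form a basis of $Y_{k,n}$ for every $n>k$. For
$i=1$ only $k=e$ is needed. By \eqref{eq:graded} and induction on $m$, the
products
\begin{equation}\label{eq:basis}
\phi_\bn=\prod_{i=1}^mf^i_{n_{i-1},n_i}(r_i),\qquad
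\bn\in\mathcal I=\{(n_1,\dots,n_m):\ e=n_0<n_1<\dots<n_m\le p\},
\end{equation}
form a basis of $X_m^p$. We make the following choice. Let $P_j^{\alpha,\eta}$
be the Jacobi polynomial of degree $j$ for the weight $(1-r)^\alpha r^\eta$ on
$(0,1)$, let $\omega_i=3i-1$, and set
\begin{equation}\label{eq:jacobi}
\begin{aligned}
f^1_{e,n}(r)&=\int_r^1P_{n-1}^{0,c}(\xi)\,d\xi,\\
f^i_{k,n}(r)&=(1-r)\,r^k\,P_{n-1-k}^{1,\eta}(r),\qquad
\eta=\max\{0,\,2k+\gamma_i-2-\omega_{i-1}\},\quad i\ge2 .
\end{aligned}
\end{equation}
If $e=1$, then $c=0$ and $n\ge2$, so that $f^1_{e,n}(0)=0$ as required. All
matrices on $X_m^p$ refer to this basis. The matrix of $\widehat a_m$ is
$\widehat A$.

We can now define the levels. Let
\[
L=\lceil2\log_2p\rceil,\qquad\mathbb T=\{4,4^2,\dots,4^L\},
\]
so that $4^L\ge p^4$. For $t_1,\dots,t_m\ge1$ we introduce the tensor-product
form
\begin{equation}\label{eq:level}
G_{t_1,\dots,t_m}=\g_m\otimes\dots\otimes\g_1,\qquad
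\g_1=\kk_1+t_1\mm_1,\qquad
\g_i=\nn_i+\frac{\kk_i+t_i\mm_i}{t_{i-1}}\quad(i\ge2).
\end{equation}
A level is a vector $\bt=(t_1,\dots,t_{m-1})\in\mathbb T^{m-1}$, so there are
$J=L^{m-1}$ levels. Its solver is the inverse of the matrix $G_\bt$ of the form
$G_{t_1,\dots,t_{m-1},1}$ on $X_m^p$. The multilevel operator on the reference
simplex is
\[
\widehat C=\sum_{\bt\in\mathbb T^{m-1}}G_\bt^{-1}.
\]
Theorem~\ref{thm:ref} below provides a constant $C_{\rm ml}$, depending only on
$d$, such that the spectrum of $\widehat C\widehat A$ lies in
$[(C_{\rm ml}J)^{-1},C_{\rm ml}J]$. We denote by $\widehat Bg$ the result of
$\nu=\lceil C_{\rm ml}J\rceil$ steps of the Chebyshev iteration for this
interval, applied to $\widehat AU=g$ with preconditioner $\widehat C$ and
initial guess zero. With $E_0$ the inclusion of $V_1$ in $V_p$, the global
preconditioner $B$ is given by Algorithm~\ref{alg}.

\begin{algorithm}[H]
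\caption{Multilevel preconditioner $v=Bg$}\label{alg}
\begin{algorithmic}
\State \underline{\it Coarse grid correction}:
\State $v=E_0B_0E_0^{\mathsf T}g$;
\State \underline{\it Local multilevel corrections}:
\For{$\sigma\in\Sigma$}
\State $U_\sigma=\widehat B\,E_\sigma^{\mathsf T}g$, with the operator
$\widehat B$ of the reference space $X_\sigma$;
\State $v=v+h_\sigma^{2-d}E_\sigma U_\sigma$;
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Convergence analysis of the multilevel method}\label{sec:conv}
We have to split a polynomial into pieces that each live on one scale, without
raising its degree. The operators that do this appear only in the analysis. Fix
$m\ge2$ and abbreviate
\[
\gamma=\gamma_m,\quad(\kk,\mm,\nn)=(\kk_m,\mm_m,\nn_m),\quad
(a,M)=(a_{m-1},M_{m-1}),\quad Y=Y_{1,p},\quad X=X_{m-1}^p .
\]
By \eqref{eq:graded}, $X_m^p\subset Y\otimes X$. Choose nonnegative functions
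$\rho\in C_c^\infty(\frac12,1)$ and $\varrho\in C_c^\infty(S_{m-1})$ with
integral one. For $t\in\mathbb T$ with $t<4^L$, let
$\varepsilon=t^{-1/2}\le\frac12$, and define for $f\in Y$ and $g\in X$
\begin{align*}
R_tf(r)&=\int\rho(\xi)\,\zeta(r,\xi)\,f(\theta r)\,d\xi,
&\theta&=1-\varepsilon\xi,&\zeta&=\frac{1-r}{1-\theta r},\\
Z_tg(y)&=\int\varrho(\xi)\,\chi(y,\xi)\,g(y_\xi)\,d\xi,
&y_\xi&=(1-\varepsilon)y+\varepsilon\xi,
&\chi&=\frac{\beta_{m-1}(y)}{\beta_{m-1}(y_\xi)} .
\end{align*}
At the two ends of the scale we put
\[
R_{4^L}=I,\quad Z_{4^L}=I,\qquad R_1=R_4,\quad Z_1=0 .
\]
Each function $(1-r)r^k$ is an eigenfunction of $R_t$, and $Z_t$ maps each
$X_{m-1}^k$, $k\le p$, into itself. By \eqref{eq:graded}, $R_t\otimes Z_t$
therefore maps each $X_m^n$, $n\le p$, into itself.

We record some bounds for $4\le t<4^L$. Since $1-\theta r\ge\varepsilon/2$,
\begin{equation}\label{eq:zeta}
0\le\zeta\le1,\qquad
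\frac{1-\zeta}{r}+\varepsilon|\partial_r\zeta|+|\partial_\xi\zeta|
\lesssim\frac{\varepsilon}{1-\theta r}\lesssim1 .
\end{equation}
The function $\chi$ is the product of the quotients $\ell(y)/\ell(y_\xi)\le2$
over the affine factors $\ell$ of $\beta_{m-1}$, and
$\ell(y_\xi)=(1-\varepsilon)\ell(y)+\varepsilon\ell(\xi)\gtrsim\varepsilon$ for
$\xi\in\operatorname{supp}\varrho$. Differentiating the quotients gives
\begin{equation}\label{eq:chi}
0\le\chi\lesssim1,\qquad
|1-\chi|+\varepsilon|\nabla_y\chi|+|\nabla_\xi\chi|
\lesssim\sum_\ell\frac{\varepsilon}{\ell(y_\xi)}\lesssim1 .
\end{equation}
Finally, for $H\ge0$ and $0\le\delta\le\frac12$, a change of variables yields
\begin{equation}\label{eq:cov}
\int_0^1H((1-\delta)r)\,r^\gamma dr\lesssim\int_0^1H\,r^\gamma dr,\qquad
\int H((1-\delta)y+\delta\xi)\,d\mu_{m-1}(y)\lesssim\int H\,d\mu_{m-1}.
\end{equation}
The second estimate uses $b(y)\le2\,b((1-\delta)y+\delta\xi)$. Below, integrals
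in $\xi$ extend over the support of $\rho$ or $\varrho$. Pointwise bounds by
such integrals turn into $L^2$ bounds through Minkowski's inequality and
\eqref{eq:cov}.

\begin{lemma}[Smoothing property]\label{lem:smooth}
For $t\in\{1\}\cup\mathbb T$, $f\in Y$ and $g\in X$,
\[
\mm(R_tf)\lesssim\mm(f),\qquad
(\kk+t\nn)(R_tf)\lesssim t\,\nn(f),\qquad
(a+tM)(Z_tg)\lesssim t\,M(g).
\]
\end{lemma}
\begin{proof}
Let $4\le t<4^L$. As $\zeta$ and $\chi$ are bounded, $R_t$ is bounded with
respect to $\mm$ and $\nn$, and $Z_t$ with respect to $M$. For the derivatives
we use
\[
\partial_r[f(\theta r)]=-\frac{\theta}{\varepsilon r}\,\partial_\xi[f(\theta r)],
\qquad
\nabla_y[g(y_\xi)]=\frac{1-\varepsilon}{\varepsilon}\,\nabla_\xi[g(y_\xi)],
\]
and integrate by parts in $\xi$. By \eqref{eq:zeta} and \eqref{eq:chi},
\[
|(R_tf)'(r)|\lesssim\frac1{\varepsilon r}\int|f(\theta r)|\,d\xi,\qquad
|\nabla Z_tg(y)|\lesssim\frac1\varepsilon\int|g(y_\xi)|\,d\xi .
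\]
Thus $\kk(R_tf)\lesssim t\,\nn(f)$ and $a(Z_tg)\lesssim tM(g)$. The case $t=1$
follows from the case $t=4$.

Let $t=4^L\ge p^4$. Then $a(g)\lesssim tM(g)$ by \eqref{eq:inv}. Writing
$f=r\tilde f$, and using \eqref{eq:inv} on $S_1$ with the weight $r^\gamma$, we
obtain $\kk(f)\lesssim\mm(\tilde f)+\kk(\tilde f)\lesssim
p^4\,\mm(\tilde f)=p^4\,\nn(f)$.
\end{proof}

\begin{lemma}[Approximation property]\label{lem:approx}
For $t\in\{1\}\cup\mathbb T$, $f\in Y$ and $g\in X$,
\[
(\kk+t\nn)(f-R_tf)\lesssim\kk(f),\qquad(a+tM)(g-Z_tg)\lesssim a(g).
\]
\end{lemma}
\begin{proof}
For $t=4^L$ there is nothing to prove. Let $4\le t<4^L$. We split
\[
f(r)-\zeta f(\theta r)=[f(r)-f(\theta r)]+(1-\zeta)f(\theta r)
\]
and use \eqref{eq:zeta}. This gives
\begin{align*}
\frac{|f-R_tf|(r)}{r}&\lesssim\int\Big(\int_0^\varepsilon
|f'((1-\delta\xi)r)|\,d\delta+\varepsilon\frac{|f(\theta r)|}{1-\theta r}\Big)d\xi,\\
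|(R_tf)'(r)|&\lesssim\int\Big(|f'(\theta r)|+\frac{|f(\theta r)|}{1-\theta r}\Big)d\xi .
\end{align*}
Since $f(1)=0$, inequality \eqref{eq:hardy} on $S_1$ with the weight $r^\gamma$
shows that $\mm(f/(1-r))\lesssim\kk(f)$. Hence
$\nn(f-R_tf)\lesssim\varepsilon^2\kk(f)$ and $\kk(R_tf)\lesssim\kk(f)$, which
proves the first estimate. In the same way, by \eqref{eq:chi},
\begin{align*}
|g-Z_tg|(y)&\lesssim\int\Big(\int_0^\varepsilon|\nabla g((1-\delta)y+\delta\xi)|\,d\delta
+\varepsilon\sum_\ell\frac{|g(y_\xi)|}{\ell(y_\xi)}\Big)d\xi,\\
|\nabla Z_tg(y)|&\lesssim\int\Big(|\nabla g(y_\xi)|
+\sum_\ell\frac{|g(y_\xi)|}{\ell(y_\xi)}\Big)d\xi,
\end{align*}
and \eqref{eq:hardy} yields the second estimate. For $t=1$, the first estimate
follows from the case $t=4$, and the second is \eqref{eq:hardy}.
\end{proof}

We combine the two properties by means of the following elementary fact. If
positive semidefinite forms satisfy $q_1\le q_1'$ and $q_2\le q_2'$, then
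$q_1\otimes q_2\le q_1'\otimes q_2'$. For $t\in\mathbb T$, let
\[
Q_t=R_t\otimes Z_t-R_{t/4}\otimes Z_{t/4}.
\]
These operators preserve each $X_m^n$, $n\le p$, and their sum is the identity.

\begin{lemma}\label{lem:step}
Let $s\ge1$, $t\in\mathbb T$ and $\g=\nn+t^{-1}(\kk+s\mm)$. For all
$U\in X_m^p$,
\begin{align}
(a_m+sM_m)(U)&\lesssim[\g\otimes(a+tM)](U),\label{eq:dom}\\
[\g\otimes(a+tM)](Q_tU)&\lesssim(a_m+sM_m)(U).\label{eq:stab}
\end{align}
\end{lemma}
\begin{proof}
Put $q=(\kk+s\mm)\otimes M+\nn\otimes a$. By \eqref{eq:cone},
$q\simeq a_m+sM_m$. Expanding the product shows that $\g\otimes(a+tM)\ge q$,
which is \eqref{eq:dom}. For \eqref{eq:stab}, write
\[
Q_t=\Delta_R\otimes Z_t+R_{t/4}\otimes\Delta_Z,\qquad
\Delta_R=R_t-R_{t/4},\quad\Delta_Z=Z_t-Z_{t/4}.
\]
Lemmas~\ref{lem:smooth} and~\ref{lem:approx} give
\[
\g(\Delta_Rf)\lesssim t^{-1}(\kk+s\mm)(f),\qquad(a+tM)(Z_tg)\lesssim tM(g).
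\]
So the first term contributes at most a constant times
$[(\kk+s\mm)\otimes M](U)$. The same lemmas give
\[
\g(R_{t/4}f)\lesssim\nn(f)+t^{-1}s\,\mm(f),\qquad
(a+tM)(\Delta_Zg)\lesssim\min\{a(g),\,tM(g)\}.
\]
We pair $\nn$ with the bound $a$, and $t^{-1}s\,\mm$ with the bound $tM$. The
second term then contributes at most a constant times
$[\nn\otimes a+s\,\mm\otimes M](U)$. The two contributions add up to $q(U)$.
\end{proof}

We shall use the standard identity for additive preconditioners
\cite{TW,Xu}. If the $B_j$ are symmetric positive definite and the ranges of
the maps $E_j$ span the whole space, then
\begin{equation}\label{eq:asm}
\Big\langle\Big(\sum_jE_jB_jE_j^{\mathsf T}\Big)^{-1}u,u\Big\rangle
=\min\Big\{\sum_j\langle B_j^{-1}u_j,u_j\rangle:\ \sum_jE_ju_j=u\Big\}.
\end{equation}

\begin{theorem}\label{thm:ref}
There is a constant $C_{\rm ml}>1$, depending only on $d$, such that for each of
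the $d+1$ reference spaces the spectrum of $\widehat C\widehat A$ lies in
$[(C_{\rm ml}J)^{-1},C_{\rm ml}J]$. Consequently, $\widehat B$ is symmetric and
\begin{equation}\label{eq:Bhat}
\tfrac12\widehat A^{-1}\le\widehat B\le\tfrac32\widehat A^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
We show by induction on $m$ that there are linear operators $D_\bt$ on $X_m^p$,
$\bt\in\mathbb T^{m-1}$, which preserve each $X_m^n$, $n\le p$, sum to the
identity, and satisfy
\begin{equation}\label{eq:ind}
(a_m+sM_m)(U)\lesssim G_{\bt,s}(U),\qquad
G_{\bt,s}(D_\bt U)\lesssim(a_m+sM_m)(U)
\end{equation}
for all $s\ge1$ and $U\in X_m^p$.

For $m=1$ we have $G_s=a_1+sM_1$, and we take the identity. For $m\ge2$, write
$\bt=(\bt',t)$. Then $G_{\bt,s}=\g\otimes G_{\bt',t}$, with $\g$ as in
Lemma~\ref{lem:step}. The induction hypothesis gives
$G_{\bt',t}\gtrsim a+tM$, so the first bound in \eqref{eq:ind} follows from
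\eqref{eq:dom}. Set $D_\bt=(I\otimes D_{\bt'})Q_t$. These operators preserve
each $X_m^n$ by \eqref{eq:graded}, and they sum to the identity. By the
induction hypothesis and \eqref{eq:stab},
\[
G_{\bt,s}(D_\bt U)\lesssim[\g\otimes(a+tM)](Q_tU)\lesssim(a_m+sM_m)(U).
\]
This completes the induction.

Now take $s=1$, and note that $a_m+M_m\simeq\widehat a_m$ by \eqref{eq:hardy}
and \eqref{eq:ahat}. The splitting $U=\sum_\bt D_\bt U$ in \eqref{eq:asm} gives
$\langle\widehat C^{-1}U,U\rangle\lesssim J\,\widehat a_m(U)$. Conversely, any
splitting $U=\sum_\bt U_\bt$ satisfies
\[
\widehat a_m(U)\le J\sum_\bt\widehat a_m(U_\bt)\lesssim J\sum_\bt G_{\bt,1}(U_\bt),
\]
whence $\widehat a_m(U)\lesssim J\langle\widehat C^{-1}U,U\rangle$. This proves
the spectral inclusion.

Finally, $\widehat B=(I-\pi_\nu(\widehat C\widehat A))\widehat A^{-1}$, where
$\pi_\nu$ is the Chebyshev polynomial of the interval, normalized by
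$\pi_\nu(0)=1$. On the interval,
$|\pi_\nu|\le2\exp(-2\nu/(C_{\rm ml}J))\le2\exp(-2)<\frac12$.
\end{proof}

The convergence of the global method follows at once.

\begin{theorem}\label{thm:conv}
The preconditioner $B$ of Algorithm~\ref{alg} is symmetric positive definite,
and the condition number of $BA$ is bounded independently of the mesh size, the
number of elements and the polynomial degree.
\end{theorem}
\begin{proof}
By \eqref{eq:asm}, \eqref{eq:B0}, \eqref{eq:Bhat}, \eqref{eq:ahat} and
\eqref{eq:scale},
\[
\langle B^{-1}u,u\rangle\simeq\min\Big\{\mathcal A(u_0)
+\sum_{\sigma\in\Sigma}\mathcal A(E_\sigma U_\sigma):\
u=u_0+\sum_{\sigma\in\Sigma}E_\sigma U_\sigma\Big\}.
\]
The minimum is $\lesssim\mathcal A(u)$ by Theorem~\ref{thm:split}. It is
$\gtrsim\mathcal A(u)$ because each element lies in fewer than $2^{d+1}$ of the
sets $\Omega_\sigma$.
\end{proof}

\section{Computational cost of the multilevel method}\label{sec:cost}
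It remains to show that the level problems are cheap to solve. The matrix
$G_\bt$ turns out to have a stencil of bounded size on an $m$-dimensional grid.
For a general matrix of this kind, elimination creates a large amount of
fill-in. Here the factor keeps a bounded stencil.

\begin{lemma}\label{lem:quasi}
Let $q$ be a linear combination of $\kk_i$, $\mm_i$ and, if $i\ge2$, $\nn_i$.
Assume that $k=k'=e$ if $i=1$, and that $k,k'\ge1$ and $k'\ge k-\omega_{i-1}$
if $i\ge2$. Then
\[
q(f^i_{k,n},g)=0\qquad\forall g\in Y_{k',n'}\quad\text{if }n'<n-\omega_i .
\]
If moreover $|k-k'|\le\omega_{i-1}$ for $i\ge2$, then
$q(f^i_{k,n},f^i_{k',n'})$ can be computed in $O(1)$ operations.
\end{lemma}
\begin{proof}
Let $i=1$ and $f=f^1_{e,n}$. Then
\[
\kk_1(f,g)=-\int_0^1P^{0,c}_{n-1}\,g'\,r^c\,dr,\qquad
\mm_1(f,g)=\int_0^1P^{0,c}_{n-1}(\xi)\int_0^\xi g\,r^c\,dr\,d\xi .
\]
The inner integral is $\xi^c$ times a polynomial of degree at most $n'+1$. Both
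expressions therefore vanish if $n'<n-2$.

Let $i\ge2$, $\gamma=\gamma_i\ge1$ and $f=f^i_{k,n}$. As $f(0)=f(1)=0$,
integration by parts shows that $q(f,g)$ is the integral of $f$ against a
combination of $(r^\gamma g')'$, $r^{\gamma-2}g$ and $r^\gamma g$. This
combination has the form $r^{k'+\gamma-2}\pi$ with
$\pi\in\mathbb P_{n'-k'+2}$. Thus, with $\eta$ from \eqref{eq:jacobi},
\[
q(f,g)=\int_0^1(1-r)\,r^\eta\,P^{1,\eta}_{n-1-k}\cdot
r^{k+k'+\gamma-2-\eta}\,\pi\,dr .
\]
The assumptions on $k$ and $k'$ give $k+k'+\gamma-2\ge\eta$. So the last factor
is a polynomial, of degree at most $n'+k+\gamma-\eta$. The integral vanishes if
$n-n'>2k+\gamma+1-\eta$, and $2k+\gamma+1-\eta\le\omega_{i-1}+3=\omega_i$.

For the last assertion we use the contiguous relations of the Jacobi
polynomials \cite[Ch.~IV]{Szego}, whose coefficients are explicit rational
functions of the parameters. For $i\ge2$ they express $r^{-k}f$ and $r^{1-k}f'$
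as combinations of $O(1)$ polynomials $P^{0,\eta}_j$. For $i=1$ they do the
same for $f$ and $f'$, with $\eta=c$. We are left with $O(1)$ integrals
$\int_0^1P^{0,\eta}_jP^{0,\eta'}_{j'}r^\kappa dr$, in which $\kappa-\eta$ and
$\kappa-\eta'$ are bounded nonnegative integers. Each $P^{0,\eta}_j$ is a
combination of $P^{0,\eta+1}_j$ and $P^{0,\eta+1}_{j-1}$. After $O(1)$ such
steps only the integrals
$\int_0^1P^{0,\kappa}_jP^{0,\kappa}_{j'}r^\kappa dr=\delta_{jj'}/(2j+\kappa+1)$
remain.
\end{proof}

\begin{lemma}[Sparse factorization]\label{lem:chol}
The entries of $\widehat A$ and $G_\bt$ with indices $(\bn,\bl)$ vanish unless
$|n_i-l_i|\le\omega_i$ for all $i$. In the lexicographic order of $\mathcal I$,
the Cholesky factor $\Lambda$ of $G_\bt=\Lambda\Lambda^{\mathsf T}$ satisfies
\begin{equation}\label{eq:stencil}
\Lambda_{\bn\bl}=0\quad\text{unless}\quad
n_i-\omega_i\le l_i\le n_i\ \text{ for all }i .
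\end{equation}
The matrices $\widehat A$ and $\Lambda$ can be computed, and $\widehat A$ and
$G_\bt^{-1}$ applied, in $O(p^m)$ operations.
\end{lemma}
\begin{proof}
For a tensor-product form, the entry with indices $(\bn,\bl)$ is a product of
factors $q_i(f^i_{n_{i-1},n_i},f^i_{l_{i-1},l_i})$. If none of them vanishes,
Lemma~\ref{lem:quasi} gives $|n_i-l_i|\le\omega_i$ successively for
$i=1,\dots,m$. It also shows that each such entry costs $O(1)$ operations.

For each $i$ and $k$, let $\psi^i_{k,k+1},\psi^i_{k,k+2},\dots$ be obtained from
$(1-r)r^k,(1-r)r^{k+1},\dots$ by Gram--Schmidt orthonormalization in the inner
product $\g_i$. As in \eqref{eq:basis}, the products
$\psi_\bl=\prod_i\psi^i_{l_{i-1},l_i}(r_i)$, $\bl\in\mathcal I$, form a basis of
$X_m^p$. This basis is orthonormal for $G=G_{\bt,1}$. Indeed, if $i$ is the
first position at which two indices differ, then the $i$-th factor of the inner
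product is zero. Therefore $G_\bt=\Lambda\Lambda^{\mathsf T}$ with
\[
\Lambda_{\bn\bl}=G(\phi_\bn,\psi_\bl)
=\prod_{i=1}^m\g_i\big(f^i_{n_{i-1},n_i},\psi^i_{l_{i-1},l_i}\big).
\]
Suppose that this product is nonzero, and that the inequalities in
\eqref{eq:stencil} hold at position $i-1$. For $i=1$ we simply have
$l_0=n_0$. Since $l_{i-1}\le n_{i-1}$,
\[
f^i_{n_{i-1},n_i}\in Y_{n_{i-1},n_i}\subset Y_{l_{i-1},n_i}.
\]
The function $\psi^i_{l_{i-1},l_i}$ is orthogonal to the last space if
$l_i>n_i$, so $l_i\le n_i$. Since it belongs to $Y_{l_{i-1},l_i}$,
Lemma~\ref{lem:quasi} gives $l_i\ge n_i-\omega_i$. This proves
\eqref{eq:stencil} by induction on $i$.

In particular $\Lambda$ is lower triangular. Up to the signs of its columns, it
is thus the Cholesky factor. It is obtained, without forming the $\psi_\bl$, by
running the Cholesky recurrence on the positions \eqref{eq:stencil} only. Each
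row has $O(1)$ such positions, and each of them requires a sum of $O(1)$ terms.
Two triangular substitutions then apply $G_\bt^{-1}$.
\end{proof}

By fast polynomial arithmetic we mean the following known tools. Polynomials of
degree $n$ are multiplied in $O(n\log n)$ operations by the FFT. An expansion
of length $n$ in orthogonal polynomials with a given three-term recurrence is
converted to monomials in $O(n\log^2n)$ operations \cite{BoSS}. The direct
methods take $O(n^2)$ operations for either task.

\begin{lemma}\label{lem:transfer}
The maps $E_\sigma$ and $E_\sigma^{\mathsf T}$ can be applied in $O(p^{d+1})$
operations, and in $O(p^d\log^2p)$ operations with fast polynomial arithmetic.
\end{lemma}
\begin{proof}
Let $m\ge2$, and let $U\in X_m^n$ be given in the basis \eqref{eq:basis}. We
convert it to homogeneous monomials of degree $n$ in $(x_1,\dots,x_m,b)$. Write
$U=\sum_{\bn'}U_{\bn'}(r)\phi_{\bn'}(y)$ with $\bn'=(n_1,\dots,n_{m-1})$ and
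$U_{\bn'}\in Y_{n_{m-1},n}$, and expand
\[
U_{\bn'}(r)=\sum_{n_{m-1}\le j<n}C_{\bn',j}\,r^j(1-r)^{n-j}.
\]
This takes one conversion from Jacobi polynomials to monomials and one
substitution $\pi(\xi)\mapsto(1+\xi)^{k}\pi(\xi/(1+\xi))$ on $\mathbb P_k$. Up
to reversing coefficients, the substitution is a Taylor shift, which reduces to
one polynomial multiplication. We obtain
\[
U=\sum_jx_m^{n-j}\,r^j\sum_{\bn':\,n_{m-1}\le j}C_{\bn',j}\,\phi_{\bn'}(y).
\]
The inner sum belongs to $X_{m-1}^j$. We convert it recursively to monomials of
degree $j$ in $(y,b(y))$, and the factor $r^j$ turns these into monomials in
$(x_1,\dots,x_{m-1},b)$. For $m=1$ a single conversion suffices, with one
termwise integration. In total there are $O(p^{m-1})$ one-dimensional
conversions of length at most $p$.

A diagonal scaling now gives the Bernstein coefficients of $U$ on $S_m$. On an
element $T\supset\sigma$, the variable $b$ becomes the sum of the barycentric
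coordinates other than $\lambda_{z_1},\dots,\lambda_{z_m}$. By the multinomial
theorem, each Bernstein coefficient of $E_\sigma U|_T$ equals one of those of
$U$, namely the one whose $b$-exponent is the sum of the exponents of these
coordinates. Copying costs $O(p^d)$. All steps are linear in $U$, so performing
their transposes in reverse order applies $E_\sigma^{\mathsf T}$ at the same
cost.
\end{proof}

This brings us to the main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p\ge2$. The preconditioner $B$, for which the condition number
of $BA$ is uniformly bounded, has the following costs.
\begin{itemize}
\item[\rm(i)] The reference matrices and their factors are computed with
$O(p^d\log^{d-1}p)$ operations and memory, once for the whole mesh.
\item[\rm(ii)] One application of $B$ takes $W_0+O(Np)$ operations, and
$W_0+O(N\log^{2d-2}p)$ operations with fast polynomial arithmetic.
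\item[\rm(iii)] Let $K$ be elementwise a polynomial of degree at most $p$, given
in Bernstein form. Then the preconditioned conjugate gradient method reduces
the energy error in \eqref{eq:fem} by a factor $\delta\in(0,1)$ in
\[
O\big((W_0+N\log^{2d-2}p)\log(2/\delta)\big)
\]
operations, the setup {\rm(i)} included.
\end{itemize}
\end{theorem}
\begin{proof}
There are $d+1$ reference spaces, each with $J\lesssim\log^{d-1}p$ levels. So
(i) follows from Lemma~\ref{lem:chol}.

One application of $\widehat B$ consists of $O(J)$ Chebyshev steps, each with
one multiplication by $\widehat A$ and $J$ level solves. Its cost is
$O(J^2p^m)$, hence $O(p^d\log^{2d-2}p)$. The maps $E_0$ and $E_0^{\mathsf T}$
cost $O(N)$, since the Bernstein coefficients of a linear function are its
values at the lattice points. As $\#\Sigma\lesssim\#\Th$, $2\le2d-2$ and
$\log^{2d-2}p\lesssim p$, Lemma~\ref{lem:transfer} gives (ii).

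For (iii), Theorem~\ref{thm:conv} bounds the number of iterations by
$O(\log(2/\delta))$. It remains to apply $A$ on an element $T$. We use
homogeneous monomials $\lambda^\alpha$ in the barycentric coordinates, indexed
by the first $d$ exponents. Differentiation and its transpose cost $O(p^d)$,
and multiplication by $K$ is a $d$-dimensional convolution. Since
\[
\int_T\lambda^\alpha\lambda^{\alpha'}dx
=\frac{d!\,|T|\,(\alpha+\alpha')!}{(|\alpha+\alpha'|+d)!}
\]
depends only on $\alpha+\alpha'$, testing against all monomials of degree $p-1$
is a $d$-dimensional correlation. With the FFT, $A$ is thus applied in
$O(N\log p)$ operations.
\end{proof}

\begin{remark}
For a general coefficient one usually evaluates $\mathcal A$ by a
Gauss--Jacobi rule in collapsed coordinates, at a cost of $O(Np)$ \cite{AAD}.
If the rule is exact for degree $2p-2$, its positive weights make the resulting
form equivalent to $\|\nabla\cdot\|_{L^2(\Omega)}^2$. Theorem~\ref{thm:conv}
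then still applies, and the system is solved in $O((W_0+Np)\log(2/\delta))$
operations without any fast polynomial arithmetic.
\end{remark}

\begin{remark}
If $\Omega$ is a single simplex, then $V_1=\{0\}$, and Theorem~\ref{thm:main}
provides a spectral Poisson solver of cost $O(p^d\log^{2d-2}p\,\log(2/\delta))$.
\end{remark}

\section{Extension to mixed boundary conditions and curved elements}
\label{sec:ext}
Suppose that the Dirichlet condition is imposed only on a nonempty union
$\Gamma_D$ of closed boundary facets. Let $\Sigma$ consist of the subsimplices
not contained in $\Gamma_D$. The reference spaces are unchanged. In
Appendix~\ref{app}, the boundary condition is used only for the Scott--Zhang
interpolant and through the fact that every $\sigma\notin\Sigma$ lies in a
facet on which $V_p$ vanishes. Theorems~\ref{thm:conv} and~\ref{thm:main}
therefore remain valid.

Suppose next that the domain and the finite element space are the images of
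$\Omega$ and $V_p$ under a bi-Lipschitz map. Pulling back only changes $K$. So
Theorem~\ref{thm:conv} and parts (i) and (ii) of Theorem~\ref{thm:main} hold
for such curved elements, with constants that depend on the Lipschitz bounds.

\section{Conclusions}\label{sec:concl}
Conforming $hp$-discretizations of second-order elliptic problems on simplicial
meshes can be preconditioned uniformly in the mesh and in the degree. In every
dimension, the cost is linear in the number of unknowns up to a power of
$\log p$, plus that of a preconditioner for linear elements. Two facts are
responsible. The energy on a simplex splits into polylogarithmically many
tensor-product forms, by a smoothing and an approximation property that respect
the degree. Each of these forms has a sparse Cholesky factor on the polynomials
of total degree $p$.

The results are asymptotic and concern exact arithmetic. We report no numerical
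experiments, and we have not analyzed rounding errors. The operator $B$ does
not depend on the basis of $V_p$, but the transfers of Lemma~\ref{lem:transfer}
pass through monomials, and a floating point implementation for large $p$
should replace them by transforms between well-conditioned bases. We do not
know whether the logarithms can be removed. Discontinuous Galerkin methods and
the other spaces of the de Rham complex are also left open.

\appendix
\section{Proof of Theorem~\ref{thm:split}}\label{app}
We first show how to make a polynomial vanish on the faces $x_i=0$ of $S_m$
while keeping its values on the face $b=0$.

\begin{lemma}\label{lem:cut}
Let $e=0$ and $W\in\mathbb P_p(S_m)$. If $m\ge2$, assume that $W=0$ on
$\{b=0,\ x_i=0\}$ for every $i$. Then there is $U\in X_m^p$ with $U=W$ on
$\{b=0\}$ and
\[
\|\nabla U\|+\|(W-U)/b\|\lesssim\|\nabla W\|+\sum_{i=1}^m\|W/(b+x_i)\| .
\]
\end{lemma}
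\begin{proof}
For a polynomial $f$ on $(0,1)$, let
\[
Hf(\theta)=4\int_{1/4}^{1/2}f(1-\xi(1-\theta))\,d\xi,\qquad
Df=f-Hf+(1-\theta)\,Hf(0).
\]
Then $Df(0)=f(0)$, $Df(1)=0$ and $D1=1-\theta$, and $D$ preserves $\mathbb P_k$
for $k\ge1$. The function $Hf$ depends only on the values of $f$ in
$(\frac12,1)$, where $\theta^c\simeq1$. Write $|\cdot|_c$ for the norm of
$L^2(\theta^cd\theta)$. Since $f-Df$ vanishes at $\theta=0$ and has derivative
$(Hf)'+Hf(0)$, Hardy's inequality gives
\begin{equation}\label{eq:D}
|Df|_c\lesssim|f|_c,\qquad
|(f-Df)/\theta|_0+|(f-Df)'|_0\lesssim|f'|_c+|f|_c .
\end{equation}

Fix $i$ and let $x'$ collect the variables other than $x_i$. Put
$s=b+x_i$, which depends only on $x'$, and $\theta=b/s$. In the coordinates
$(x',\theta)$,
\[
d\mu_m=s^{c+1}\theta^c\,d\theta\,dx',\qquad
|\nabla W|^2\simeq|\nabla_{x'}W|^2+s^{-2}|\partial_\theta W|^2 .
\]
Let $D_i$ denote $D$ acting on $\theta$. Expanding
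$W=\sum_kq_k(x')b^k$ with $q_k\in\mathbb P_{p-k}$, we find
\[
D_iW=q_0\,\frac{x_i}{s}+\sum_{k\ge1}q_k\,s^kD(\theta^k).
\]
Here $s^kD(\theta^k)$ is a homogeneous polynomial of degree $k$ in $(b,s)$. If
$m\ge2$, then $s$ divides $q_0$ by assumption. If $m=1$, then $s=1$ and $q_0$
is constant. So $D_iW\in\mathbb P_p$.

This polynomial vanishes on $\{x_i=0\}$ and equals $W$ on $\{b=0\}$. It also
vanishes on any face $\{x_j=0\}$ on which $W$ does. As $D_i$ commutes with
$\nabla_{x'}$, \eqref{eq:D} yields
\[
\|\nabla D_iW\|+\|(W-D_iW)/b\|\lesssim\|\nabla W\|+\|W/(b+x_i)\| .
\]
Moreover, $\|D_iW/(b+x_j)\|\le\|W/(b+x_j)\|+\|(W-D_iW)/b\|$ for every $j$. We
may therefore iterate, and $U=D_m\cdots D_1W$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We identify a subsimplex $\tau$ with its set of vertices, and put
$b_\tau=1-\sum_{z\in\tau}\lambda_z$. The empty set is allowed, with
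$b_\emptyset=1$. Writing $\|\cdot\|_T$ for the norm of $L^2(T)$, we define
\[
\mathcal N_m(w)=\sum_{T\in\Th}\Big(\|\nabla w\|_T^2
+h_T^{-2}\sum_{\tau\subset T,\ \#\tau\le m}\|w/b_\tau\|_T^2\Big).
\]
Let $u_0\in V_1$ be the Scott--Zhang interpolant of $u$ \cite{SZ}, and let
$w_0=u-u_0$. Then $\mathcal A(u_0)+\mathcal N_0(w_0)\lesssim\mathcal A(u)$. For
$m=1,\dots,d$ we construct $w_m\in V_p$ which vanishes on all subsimplices with
at most $m$ vertices and satisfies $\mathcal N_m(w_m)\lesssim\mathcal A(u)$.

Let $w=w_{m-1}$, let $\sigma=\{z_1,\dots,z_m\}$ be a subsimplex, and put
$c=d-m$ and $\lambda_\sigma=(\lambda_{z_1},\dots,\lambda_{z_m})$. In an element
$T\supset\sigma$, the face $\sigma_T$ opposite to $\sigma$ has dimension $c$.
We parametrize $T$ by
\[
\Phi(x,y)=\sum_ix_iz_i+b(x)\,y,\qquad x\in S_m,\quad y\in\sigma_T .
\]
Normalized Lebesgue measure on $T$ then corresponds to the product of the
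normalized measures $\mu_m$ and $dy$. If $\sigma\notin\Sigma$, set
$W_\sigma=0$. Otherwise, fix an element $T_0\supset\sigma$ and let
$W_\sigma(x)$ be the mean of $w(\Phi(x,y))$ over $y\in\sigma_{T_0}$. In both
cases $W_\sigma\in\mathbb P_p$ and $W_\sigma\circ\lambda_\sigma=w$ on $\sigma$.
Since $b_{\sigma\setminus\{z_i\}}\circ\Phi=b+x_i$, Jensen's inequality gives,
for $\sigma\in\Sigma$,
\begin{equation}\label{eq:W}
h_\sigma^{d-2}\Big(\|\nabla W_\sigma\|^2+\sum_i\Big\|\frac{W_\sigma}{b+x_i}\Big\|^2\Big)
\lesssim\|\nabla w\|_{T_0}^2
+h_\sigma^{-2}\sum_i\|w/b_{\sigma\setminus\{z_i\}}\|_{T_0}^2 .
\end{equation}

We claim that, for every $\sigma$ with $m$ vertices and every
$T\supset\sigma$,
\begin{equation}\label{eq:link}
h_T^{-2}\,\|(w-W_\sigma\circ\lambda_\sigma)/b_\sigma\|_T^2
\lesssim\|\nabla w\|_{L^2(\Omega_\sigma)}^2 .
\end{equation}
If $c=0$, the numerator vanishes on the facet $\sigma$. The claim then follows
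from Hardy's inequality and the bound
$h_\sigma^{d-2}\|\nabla W_\sigma\|^2\lesssim\|\nabla w\|^2_{L^2(\Omega_\sigma)}$.

Let $c\ge1$. Because $\Omega$ is Lipschitz, any two of the boundedly many
elements containing $\sigma$ are joined by a chain of such elements, in which
neighbors share a facet. The corresponding faces $\sigma_T$ share a face of
dimension $c-1$. For fixed $x$, the function
$y\mapsto w(\Phi(x,y))-W_\sigma(x)$ is continuous on $\bigcup_T\sigma_T$, and
its tangential gradient is bounded by $b(x)|\nabla w|\circ\Phi$. If
$\sigma\in\Sigma$, it has mean zero on $\sigma_{T_0}$. Otherwise $\sigma$ lies
in a boundary facet, and the function vanishes on a face of dimension $c-1$ of
some $\sigma_T$. Poincar\'e and trace inequalities along the chain give
\[
\frac1{|\sigma_T|}\int_{\sigma_T}|w\circ\Phi-W_\sigma(x)|^2dy
\lesssim h_\sigma^2\,b(x)^2\sum_{T'\supset\sigma}
\frac1{|\sigma_{T'}|}\int_{\sigma_{T'}}|\nabla w|^2\circ\Phi\,dy .
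\]
Dividing by $b(x)^2$ and integrating against $\mu_m$ proves \eqref{eq:link}.

For $m\ge2$, the function $w$ vanishes on the boundary of $\sigma$. So
Lemma~\ref{lem:cut} applies to $W_\sigma$ for each $\sigma\in\Sigma$ and yields
$U_\sigma\in X_\sigma$. Put $v_\sigma=E_\sigma U_\sigma$ for $\sigma\in\Sigma$,
and $v_\sigma=0$ otherwise. By Lemma~\ref{lem:cut}, \eqref{eq:scale},
\eqref{eq:W} and \eqref{eq:link},
\begin{equation}\label{eq:sum}
\sum_{\#\sigma=m}\Big(\mathcal A(v_\sigma)
+\sum_{T\supset\sigma}h_T^{-2}\|(w-v_\sigma)/b_\sigma\|_T^2\Big)
\lesssim\mathcal N_{m-1}(w).
\end{equation}

Define $w_m=w-\sum_{\#\sigma=m}v_\sigma$, and consider $\tau\subset T$ with
$\#\tau\le m$. Only the $v_\sigma$ with $\sigma\subset T$ are nonzero on $T$.
If $\sigma\ne\tau$, then $\sigma$ has a vertex $z\notin\tau$. Hence $v_\sigma$
vanishes on $\tau$, and $b_\tau\ge\lambda_z$ on $T$. By \eqref{eq:hardy} and
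\eqref{eq:scale},
\[
h_T^{-2}\|v_\sigma/b_\tau\|_T^2\le h_T^{-2}\|v_\sigma/\lambda_z\|_T^2
\lesssim\mathcal A(v_\sigma).
\]
What remains of $w_m$ is $w$ if $\#\tau<m$, and $w-v_\tau$ if $\#\tau=m$. In
both cases it vanishes on $\tau$. Its quotient by $b_\tau$ is controlled by
$\mathcal N_{m-1}(w)$ in the first case and by \eqref{eq:sum} in the second.
Thus $w_m$ vanishes on $\tau$, and
$\mathcal N_m(w_m)\lesssim\mathcal N_{m-1}(w_{m-1})$.

After $d$ steps, $w_d$ vanishes on all facets. It therefore equals
$\sum_{T\in\Th}E_TU_T$ with $U_T\in X_T$, and
$\sum_T\mathcal A(E_TU_T)=\mathcal A(w_d)\lesssim\mathcal A(u)$. Together with
\eqref{eq:sum} for $m=1,\dots,d$, this proves the theorem.
\end{proof}

\end{document}
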